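\documentclass[11pt,twoside]{article}

\usepackage{amsfonts,amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newenvironment{proof}{\par\noindent{\it Proof.}\ }{\hfill$\Box$\par\bigskip}

\def\Gr{{\mathbf G}}
\def\E{\mathsf{E}}
\def\Prob{\mathbb{P}}
\def\FF{\widehat}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\cov{{\rm cov}}
\def\Spec{{\rm Spec}}

\title{On covering a group by translates of a sumset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it \small
We give a short first--moment proof of Shkredov's bound for the covering number of a sumset.
It yields the full theorem, including the relative version and the version with uniformly distributed shifts, the latter with a better bound and no density restriction.
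We also answer his question on higher difference sets, and give a direct proof of his theorem on linear equations.
}

\section{Introduction}

Throughout, $\Gr$ is an abelian group of finite order $N$.
For a non--empty $S\subseteq \Gr$, its {\it covering number} $\cov(S)$ is the least size of a set $X$ with $S+X=\Gr$.
A set of density $1/2$ may need about $\log N$ translates, but for difference sets the dependence on $N$ disappears:
Ruzsa's covering lemma \cite{Ruzsa} gives $\cov(A-A)\le N/|A|$.
Shkredov \cite[Theorem 3]{Shkredov} found the following counterpart for two unrelated sets.

\begin{theorem}
Suppose that $A,B\subseteq \Gr$ have densities $\alpha,\beta>0$. Then
\begin{equation}\label{f:main}
    \cov(A+B)\le \frac1\alpha \log\frac1\beta+1 \,.
\end{equation}
\label{t:intr}
\end{theorem}

The full form of this result, \cite[Theorem 22]{Shkredov}, has two further parts.
In one, only a prescribed subset of $\Gr$ is to be covered. In the other, the set of shifts must satisfy a Fourier uniformity condition.
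We prove all three parts in Theorem \ref{t:full} below.

The argument in \cite{Shkredov}, which is the only earlier proof we know of, works with the complement $\Omega$ of $A+B$.
If $k$ translates do not suffice, then $\Omega$ is {\it $k$--universal}, that is, it contains a shift of every set of at most $k$ points.
This is expressed as an identity for a higher difference set, and the generalized triangle inequality of Schoen and Shkredov \cite{SS} then shows that $\Omega-B$ is large.
The part with uniform shifts needs considerably more: universality of intersections of translates of $\Omega$, a Fourier count of solutions to an equation in four variables, a statistical form of universality, and two random sets.

\bigskip

Our proof rests on reading $(A+B)+X$ as $(A+X)+B$. For Theorem \ref{t:intr} it is short enough to give here in full.

\begin{quote}
Put $k=\lfloor \alpha^{-1}\log(1/\beta)\rfloor+1$.
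On average, $k$ independent random translates of $A$ miss $(1-\alpha)^kN<|B|$ points.
So for some $X$ with $|X|\le k$ the set $A+X$ misses fewer than $|B|$ points.
It therefore meets $z-B$ for every $z\in\Gr$, which says that $A+B+X=\Gr$.
\end{quote}

Both proofs end by comparing $(1-\alpha)^k$ with $\beta$, and so they give the same constant.
The direct one needs no auxiliary result, and it bounds the probability that a random $X$ fails.
Uniformity of $X$ can then be imposed by a union bound, which replaces the hardest part of the original argument.

The ingredients are classical.
To cover most of a space by random translates, and then to remove the holes by enlarging the translated set, is an idea of Rogers \cite{Rogers}.
See Nasz\'odi \cite{Naszodi} for a general geometric form, and Bollob\'as, Janson and Riordan \cite{BJR} for greedy and random coverings of finite groups.
For sumsets, the closest earlier argument is the qualitative one of Beiglb\"ock, Bergelson and Fish \cite{BBF}.
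They prove Jin's theorem by finding a finite $X$ such that the upper Banach densities of $A+X$ and $B$ add up to more than $1$.
In that setting Di Nasso \cite{DiNasso} obtained, by another method, the bound $1/(\alpha\beta)$ for the number of shifts.
What we add is the observation that this scheme, once the missed points are counted, gives all of Shkredov's theorem.

\bigskip

The same count shows that the higher difference sets of a dense set have bounded covering number (Corollary \ref{c:higher}), which answers \cite[Question 26]{Shkredov}.
Universality is also used in \cite[Theorem 1]{Shkredov} to show that a set avoiding a linear equation in at least four variables has a large higher energy.
In the independent Section \ref{sec:linear} we point out that the usual Fourier count gives a sharp form of that statement.
We do not revisit the results of \cite{Shkredov} on universal sets themselves, or its sum--product table.

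\section{Definitions and notation}

The {\it density} of $A\subseteq\Gr$ is $|A|/N$, and sets are identified with their indicator functions.
We write $A\pm B=\{a\pm b : a\in A,\ b\in B\}$ and $\Delta_m(B)=\{(b,\dots,b): b\in B\}\subseteq \Gr^m$.
Logarithms are natural, and the constants implied by $\ll$ are absolute.

For a function $f$ on $\Gr$ and a character $\chi$ let $\FF f(\chi)=\sum_x f(x)\overline{\chi(x)}$.
The trivial character is denoted by $1$.
If $C$ has density $\gamma>0$ and $\eps\in(0,1]$, then $\Spec_\eps(C)$ is the set of $\chi$ with $|\FF C(\chi)|\ge\eps|C|$.
Since $\sum_\chi|\FF C(\chi)|^2=N|C|$ by Parseval's identity, we have
\begin{equation}\label{f:spec}
    |\Spec_\eps(C)|\le \frac1{\eps^2\gamma} \,.
\end{equation}

The two variants of the covering number considered in \cite{Shkredov} are
\[
    \cov(S;E)=\min\{|X| ~:~ E\subseteq S+X\}
\]
and
\[
    \cov_{C,\eps}(S)=\min\{|X| ~:~ S+X=\Gr,\ \ |\FF X(\chi)\FF C(\chi)|\le\eps|X||C| \ \mbox{ for all } \chi\ne1\} \,.
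\]

For a positive integer $k\le N$, a {\it random $k$--set} is a uniformly chosen $k$--element subset of $\Gr$. For $k>N$ it is $\Gr$ itself.
We quote one standard estimate, and use it only for $\cov_{C,\eps}$.
Hoeffding's inequality for sampling without replacement \cite[Section 6]{Hoeffding} states that if $g:\Gr\to[-1,1]$ has mean zero, $k\le N$ and $X$ is a random $k$--set, then
\[
    \Prob\Big(\Big|\sum_{x\in X}g(x)\Big|\ge tk\Big)\le 2e^{-t^2k/2} \qquad \mbox{for all } t>0 \,.
\]
Applied with $t=\eps/\sqrt2$ to the real and imaginary parts of a character $\chi\ne1$, it gives
\begin{equation}\label{f:Hoeffding}
    \Prob\big(|\FF X(\chi)|>\eps|X|\big)\le 4e^{-\eps^2k/4} \,.
\end{equation}
This holds for $k>N$ too, since then $\FF X(\chi)=0$.

\section{On covering numbers}

We first restate the argument from the introduction as a bound for a probability.

\begin{lemma}
Suppose that $A,B,E\subseteq\Gr$ are non--empty, $A$ has density $\alpha$, and $X$ is a random $k$--set. Then
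\begin{equation}\label{f:prob}
    \Prob(E\not\subseteq A+B+X)< e^{-\alpha k}\,\frac{|E-B|}{|B|} \,.
\end{equation}
\label{l:main}
\end{lemma}
\begin{proof}
A point $y$ lies outside $A+X$ exactly when $X$ misses $y-A$.
Draw the elements of $X$ one at a time. As long as $y-A$ has been missed, the next draw hits it with probability at least $\alpha$. Hence
\begin{equation}\label{f:point}
    \Prob(y\notin A+X)\le(1-\alpha)^k<e^{-\alpha k}
\end{equation}
(for $k>N$ the probability is zero).
So the set $R=(E-B)\setminus(A+X)$ has expected size less than $e^{-\alpha k}|E-B|$.
If some $z\in E$ is not in $A+B+X$, then $z-B\subseteq R$ and thus $|R|\ge|B|$.
Markov's inequality gives \eqref{f:prob}.
\end{proof}

The main theorem follows by choosing $k$.

\begin{theorem}
Suppose that $A,B,C,E\subseteq\Gr$ are non--empty, and that $A,B,C$ have densities $\alpha,\beta,\gamma$. Then
\begin{equation}\label{f:relative}
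    \cov(A+B;E)\le\frac1\alpha\log\frac{|B-E|}{|B|}+1 \,,
\end{equation}
which for $E=\Gr$ is \eqref{f:main}. Moreover, for every $\eps\in(0,1]$,
\begin{equation}\label{f:uniform}
    \cov_{C,\eps}(A+B)\le\max\left\{\frac1\alpha\log\frac2\beta\,,\ \frac4{\eps^2}\log\frac8{\eps^2\gamma}\right\}+1 \,,
\end{equation}
and consequently
\begin{equation}\label{f:ABC}
    \cov_{C,\sqrt{\alpha/8}}(A+B+C)\ll\frac1\alpha\left(\log\frac2\beta+\log\frac2{\alpha\gamma}\right) .
\end{equation}
\label{t:full}
\end{theorem}
\begin{proof}
Let $k$ be the integer part of the right--hand side of \eqref{f:relative}.
As $|B-E|=|E-B|\ge|B|$, we have $k\ge1$, and the probability in \eqref{f:prob} is less than $1$. This proves \eqref{f:relative}.

Next, let $k$ be the integer part of the right--hand side of \eqref{f:uniform}, and let $X$ be a random $k$--set.
By Lemma \ref{l:main} with $E=\Gr$, the probability that $A+B+X\ne\Gr$ is less than $e^{-\alpha k}/\beta\le 1/2$.
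The inequality $|\FF X(\chi)\FF C(\chi)|\le\eps|X||C|$ can fail only if $\chi\in\Spec_\eps(C)$ and $|\FF X(\chi)|>\eps|X|$.
By \eqref{f:spec} and \eqref{f:Hoeffding}, the probability that this happens for some $\chi\ne1$ is at most
\[
    \frac4{\eps^2\gamma}\,e^{-\eps^2k/4}\le\frac12 \,.
\]
Some $X$ therefore avoids both events, which proves \eqref{f:uniform}.

Finally, $A+B+X=\Gr$ implies $A+B+C+X=\Gr$, so \eqref{f:ABC} follows from \eqref{f:uniform} with $\eps^2=\alpha/8$.
\end{proof}

Estimates \eqref{f:relative} and \eqref{f:main} are exactly the first two assertions of \cite[Theorem 22]{Shkredov}.
The third assumes $\alpha\ge N^{-2/3}\log^2N$ and bounds the left--hand side of \eqref{f:ABC} by a constant multiple of
\[
    \frac1\alpha\,\log^2\frac2{\alpha\gamma}\cdot\left(\log\frac2\beta+\log^2\frac2{\alpha\gamma}\right) .
\]
It follows from \eqref{f:ABC} because $\log(2/(\alpha\gamma))\ge\log2$.
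We also see that neither the assumption on $\alpha$ nor the summand $C$ is needed.
The step we have kept from \cite{Shkredov} is the use of a large deviation bound on $\Spec_\eps(C)$.
It is also remarked there, after the proof, that a typical $X$ of size $\gg\alpha^{-1}\log(1/\beta)$ gives a covering. Lemma \ref{l:main} is an explicit form of that remark.

\bigskip

Question 26 of \cite{Shkredov} asks whether, for fixed $m$, the set $A^m-\Delta_m(A)$ has bounded covering number in $\Gr^m$ whenever the density of $A$ is bounded below. It does.

\begin{corollary}
Suppose that $A,B\subseteq\Gr$ have densities $\alpha,\beta>0$, and that $m$ is a positive integer. Then
\[
    \cov(A^m-\Delta_m(B))\le\left(\frac1\alpha\log\frac m\beta+1\right)^m .
\]
\label{c:higher}
\end{corollary}
\begin{proof}
Put $k=\lfloor\alpha^{-1}\log(m/\beta)\rfloor+1$.
Summing \eqref{f:point} over $y\in\Gr$, we find a set $X$ with $|X|\le k$ such that $A+X$ misses fewer than $|B|/m$ points.
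Let $z=(z_1,\dots,z_m)\in\Gr^m$. For each $i$, fewer than $|B|/m$ elements $b\in B$ have $z_i+b\notin A+X$.
Hence some $b\in B$ has $z_i+b\in A+X$ for all $i$, and so $z\in A^m-\Delta_m(B)+X^m$.
\end{proof}

If $A=B$ is a subgroup, this covering number equals $\alpha^{-m}$, so the power of $\alpha$ cannot be improved.

\section{On sets avoiding solutions to linear equations}
\label{sec:linear}

For a set $A$ of density $\delta$ put $f_A=A-\delta$ and
\[
    \|f_A\|_{\E_l}^{2l}=\sum_x\Big(\sum_y f_A(y)f_A(y+x)\Big)^l \,.
\]
Under the hypotheses of the next theorem, \cite[Theorem 1]{Shkredov} asserts that for $\eps\in(0,1/8]$ one has
\begin{equation}\label{f:old}
    \|f_A\|_{\E_l}^{2l}\ge\eps^{2l}\delta^{2l}N^{l+1}
    \quad\mbox{ for some }\quad
    l\le(3\log(1/\delta))^{\frac1{\lfloor n/2\rfloor-1}}+1 \,.
\end{equation}
The standard Fourier count of solutions (see, e.g., \cite[Chapter 4]{TV}) shows that one may always take $l=2$, even with $\eps=1$.

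\begin{theorem}
Suppose that $n\ge4$, the integers $\lambda_1,\dots,\lambda_n$ are coprime to $N$, and $s\in\Gr$.
If $A\subseteq\Gr$ has density $\delta>0$ and $\lambda_1x_1+\dots+\lambda_nx_n\ne s$ for all $x_1,\dots,x_n\in A$, then $\delta\le1/2$ and
\begin{equation}\label{f:linear}
    \|f_A\|_{\E_2}^4\ge\delta^4N^3 \,.
\end{equation}
\end{theorem}
\begin{proof}
Multiplication by $\lambda_j$ permutes $\Gr$.
If $\delta>1/2$, then by the pigeonhole principle $\lambda_1x_1+\lambda_2x_2$ takes every value as $x_1,x_2$ range over $A$, contrary to the hypothesis.

By orthogonality, the absence of solutions means that $\sum_\chi\chi(s)\prod_{j=1}^n\FF A(\chi^{\lambda_j})=0$.
The trivial character contributes $|A|^n$. Bounding the factors with $j>4$ by $|A|$, we obtain
\[
    |A|^4\le\sum_{\chi\ne1}\,\prod_{j=1}^4|\FF A(\chi^{\lambda_j})|
    \le\sum_{\chi\ne1}|\FF A(\chi)|^4
    =\sum_\chi|\FF{f_A}(\chi)|^4=N\|f_A\|_{\E_2}^4 \,.
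\]
The second step is H\"older's inequality, since each map $\chi\mapsto\chi^{\lambda_j}$ permutes the non--trivial characters. The last step is Parseval's identity.
\end{proof}

Since $3\log(1/\delta)\ge3\log2>1$, the value $l=2$ is allowed in \eqref{f:old}, and so \eqref{f:linear} implies \eqref{f:old}.
Equality holds in \eqref{f:linear} when $A$ is a subgroup of index two and $s\notin A$.

\section{Concluding remarks}

The set $X$ found in the introduction depends only on $A$ and $\beta$, so it serves all sets $B$ of density at least $\beta$ at once.
It can also be chosen greedily, because for any $R\subseteq\Gr$ some translate of $A$ contains at least $\alpha|R|$ points of $R$.

That proof does not need commutativity either.
In any finite group, if $XA$ misses fewer than $|B|$ points, then it meets every set $zB^{-1}$, and so $XAB$ is the whole group.
Thus \eqref{f:main} also bounds the number of left translates of a product set $AB$ needed to cover a finite group.

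For sets of equal size, \eqref{f:main} exceeds Ruzsa's bound for $A-A$ by a logarithmic factor, and our argument does not decide whether this factor is necessary.

\begin{question}
Does $\cov(A+B)\ll\alpha^{-1}$ hold whenever $A$ and $B$ both have density $\alpha$?
\end{question}

\end{document}
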